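\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ze{\zeta}
\def\et{\eta}
\def\si{\sigma}
\def\ph{\varphi}
\def\om{\omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\p{\partial}
\def\x{\times}
\def\s{^{\sharp}}
\def\fl{^{\flat}}
\def\<{\langle}
\def\>{\rangle}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\Fl{\operatorname{Fl}}
\def\Nor{\operatorname{Nor}}
\def\res{\operatorname{res}}
\def\Diff{\operatorname{Diff}}

\begin{document}

\title[Connection forms and curvature]
{Connection Forms and the Curvature of Spaces of Submanifolds}
\author{Claude}
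\date{Autonomous unpublished manuscript}

\begin{abstract}
Micheli, Michor and Mumford expressed the curvature of a weak Riemannian manifold through closed 1-forms and the cometric (Mario's formula). From this they obtained the sectional curvature of the manifold $B(M,N)$ of submanifolds of $N$, for the metric induced by a right invariant metric on the diffeomorphism group. We give short proofs of both formulas. The first is the exterior derivative of a single connection form. The second follows by differentiating one double integral of the kernel along a flow. In an appendix we check that Mario's formula does apply to $B(M,N)$ for Sobolev metrics of integer order.
\end{abstract}

\maketitle

\section{Introduction}

Arnold's computation of the curvature of the group of volume preserving diffeomorphisms \cite{Arnold} is now sixty years old, and it is still the model for the study of shape spaces. A right invariant metric on the diffeomorphisms of a manifold $N$ induces a metric on the {\it Chow manifold} $B(M,N)$ of all submanifolds of $N$ diffeomorphic to a compact manifold $M$. This metric is hard to write down, while its inverse is a double integral of a kernel $K$. One therefore wants to compute curvature by differentiating the cometric only.

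Such a formula was found in coordinates by Micheli \cite{Micheli} and applied to landmarks in \cite{MMM1}. Its covariant form, {\it Mario's formula}, is Theorem 2.2 of the paper \cite{MMM2} of Micheli, Michor and Mumford; see also the survey \cite{Michor}. That paper ends with the resulting expression for the sectional curvature of $B(M,N)$ in terms of {\it force} and {\it stress}. The purpose of this note is to prove these two results more simply.

In section 2 we prove Mario's formula for the full curvature tensor, in finite and infinite dimensions. For closed $\ga$ and $\de$, the connection form $\<\nabla\ga\s,\de\s\>$ is half of $[\de\s,\ga\s]\fl$ plus an exact form. Its exterior derivative is given by Cartan's structure equation, and this is the formula. The argument replaces the Koszul formula and the expansion of the iterated covariant derivatives in \cite{MMM2}. Its ingredients are known. The splitting of $\nabla_{\de\s}\ga\s$ into a gradient and a bracket is formula (8) in the proof of \cite[2.2]{MMM2}, and it is equivalent to the expression for the Hessian in the $\Ga$-calculus \cite{BGL}. Closely related computations with gradient fields on spaces of densities are due to Lott \cite[sections 4, 5]{Lott} and Li \cite{Li}. The saving comes from reading the splitting as an identity for a connection form, so that $d$ removes the gradient.

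In section 3 we describe the metric on $B(M,N)$, and in section 4 we compute its curvature. The passage through force and stress, and the choice of adapted forms and vector fields, are taken from \cite{MMM2}. There the terms are evaluated by building a Cartan calculus for forms of all degrees on $B(M,N)$ and by differentiating a momentum with values in co-currents. We need neither. All terms come from the rule for differentiating an integral over a moving submanifold, applied to $F\x F\subset N\x N$.

The evaluation of the terms (Lemma \ref{terms}) holds for every kernel allowed in \cite{MMM2}. To identify their sum with the curvature one needs Mario's formula to be applicable: the Levi-Civita derivative must exist, and the two 1-forms must have smooth dual vector fields. This is used without verification in \cite[section 5]{MMM2}, and we state it in Theorem \ref{chow}. The Appendix proves it for Sobolev metrics of integer order; we do not claim it for all kernels. O'Neill's formula, which is deduced from Mario's formula in \cite{MMM2}, is not needed here. Section numbers of \cite{MMM2} refer to the arXiv version.

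\section{Mario's formula}

\subsection{The structure equation}\label{weak}
Let $(P,g)$ be a finite dimensional Riemannian manifold, or a weak Riemannian manifold in the convenient calculus of \cite{KM} which has a Levi-Civita derivative $\nabla$. This includes the robust manifolds of \cite{MMM2}. We write $X\fl=g(X,\cdot)$, and $\Om^1_g(P)$ for the space of 1-forms $\al=X\fl$ with $X$ a smooth vector field; then $\al\s=X$. Both $g$ and the cometric $g(\al\s,\be\s)$ are written $\<\;,\;\>$. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

For vector fields $Z,W$ let $\om=\<\nabla Z,W\>$ be the 1-form $V\mapsto\<\nabla_VZ,W\>$. Since $\nabla$ is metric, $d\om(X,Y)=X\om(Y)-Y\om(X)-\om([X,Y])$ becomes Cartan's structure equation
\begin{equation}\label{cartan}
\<R(X,Y)Z,W\>=d\om(X,Y)+\<\nabla_XZ,\nabla_YW\>-\<\nabla_YZ,\nabla_XW\>.
\end{equation}

\begin{lemma}
If $Z\fl$ and $W\fl$ are closed, then
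\begin{equation}\label{split}
\<\nabla Z,W\>=(\nabla_WZ)\fl=\tfrac12\,d\<Z,W\>+\tfrac12[W,Z]\fl .
\end{equation}
In particular $d\<Z,W\>\in\Om^1_g(P)$.
\end{lemma}

\begin{demo}{Proof}
As $\nabla$ is metric and torsion free, $0=dZ\fl(V,W)=\<\nabla_VZ,W\>-\<\nabla_WZ,V\>$. This is the first equality. It follows that $(\nabla_WZ)\fl$ and $(\nabla_ZW)\fl$ have the sum $d\<Z,W\>$. Their difference is $[W,Z]\fl$. \qed
\end{demo}

\begin{theorem}\label{mario} {\bf (Mario's formula)}
Let $\al,\be,\ga,\de\in\Om^1_g(P)$ be closed, with dual vector fields $X,Y,Z,W$. Then
$$\boxed{\begin{aligned}
&\<R(X,Y)Z,W\>=R_1+R_2+R_3,\\
&\quad 4R_1=(XW+WX)\<\be,\ga\>+(YZ+ZY)\<\al,\de\>\\
&\qquad\qquad-(XZ+ZX)\<\be,\de\>-(YW+WY)\<\al,\ga\>,\\
&\quad 4R_2=\big\<d\<\al,\ga\>,d\<\be,\de\>\big\>-\big\<d\<\be,\ga\>,d\<\al,\de\>\big\>,\\
&\quad 4R_3=\<[X,Z],[Y,W]\>-\<[Y,Z],[X,W]\>+2\<[X,Y],[Z,W]\>.
\end{aligned}}$$
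For the numerator $\<R(X,Y)Y,X\>$ of sectional curvature the three terms are
$$\boxed{\begin{aligned}
R_1&=\tfrac12\big(XX\|\be\|^2-(XY+YX)\<\al,\be\>+YY\|\al\|^2\big)\\
&=\tfrac12\big(X\be([X,Y])-Y\al([X,Y])\big),\\
R_2&=\tfrac14\big(\|d\<\al,\be\>\|^2-\big\<d\|\al\|^2,d\|\be\|^2\big\>\big),\\
R_3&=-\tfrac34\|[X,Y]\|^2.
\end{aligned}}$$
\end{theorem}

\begin{demo}{Proof}
By \eqref{split}, $d\om=\frac12d([W,Z]\fl)$. Since $\be$ is closed,
\begin{equation}\label{closed}
\be([W,Z])=W\<\be,\ga\>-Z\<\be,\de\>,
\end{equation}
and likewise for $\al$. From this and \eqref{split}, the three summands of \eqref{cartan} are given by
\begin{align*}
4\,d\om(X,Y)&=2XW\<\be,\ga\>-2XZ\<\be,\de\>-2YW\<\al,\ga\>+2YZ\<\al,\de\>\\
&\qquad+2\<[X,Y],[Z,W]\>,\\
4\<\nabla_XZ,\nabla_YW\>&=[X,Z]\<\be,\de\>+[Y,W]\<\al,\ga\>\\
&\qquad+\big\<d\<\al,\ga\>,d\<\be,\de\>\big\>+\<[X,Z],[Y,W]\>,\\
-4\<\nabla_YZ,\nabla_XW\>&=-[X,W]\<\be,\ga\>-[Y,Z]\<\al,\de\>\\
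&\qquad-\big\<d\<\be,\ga\>,d\<\al,\de\>\big\>-\<[Y,Z],[X,W]\>.
\end{align*}
Add these, using $2XW-[X,W]=XW+WX$ and its three analogues. For the second box put $\ga=\be$ and $\de=\al$; the two forms of $R_1$ agree by \eqref{closed}. \qed
\end{demo}

\subsection{Force and stress}\label{forcestress}
Let $\al,\be\in\Om^1_g(P)$ be closed and fix $x\in P$. Let $X_\al,X_\be$ be vector fields near $x$ with
$$X_\al(x)=\al\s(x),\qquad X_\be(x)=\be\s(x),\qquad [X_\al,X_\be](x)=0.$$
For $\xi,\ze\in\{\al,\be\}$ the {\it force} and the {\it stress} at $x$ are
$$\cF(\xi,\ze)=\tfrac12\,d\<\xi,\ze\>(x),\qquad \cD(\xi,\ze)=[X_\xi,\ze\s](x).$$
For every smooth function $f$ near $x$ we have, at the point $x$,
$$\xi\s\ze\s f=X_\xi\ze\s f=\cD(\xi,\ze)f+\ze\s X_\xi f=\cD(\xi,\ze)f+X_\xi X_\ze f.$$
This splits $R_1$ into two parts. Its skew part says that $[\al\s,\be\s](x)=\cD(\al,\be)-\cD(\be,\al)$. So the second box of Theorem \ref{mario} reads, at $x$,
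\begin{equation}\label{fs}
\boxed{\begin{aligned}
&\<R(\al\s,\be\s)\be\s,\al\s\>=R_{11}+R_{12}+R_2+R_3,\\
&\quad R_{11}=\tfrac12\big(X_\al X_\al\|\be\|^2-2X_\al X_\be\<\al,\be\>+X_\be X_\be\|\al\|^2\big),\\
&\quad R_{12}=\big(\cF(\al,\al),\cD(\be,\be)\big)+\big(\cF(\be,\be),\cD(\al,\al)\big)\\
&\qquad\qquad-\big(\cF(\al,\be),\cD(\al,\be)+\cD(\be,\al)\big),\\
&\quad R_2=\|\cF(\al,\be)\|^2-\<\cF(\al,\al),\cF(\be,\be)\>,\\
&\quad R_3=-\tfrac34\|\cD(\al,\be)-\cD(\be,\al)\|^2.
\end{aligned}}
\end{equation}
Round brackets denote the pairing of covectors with vectors. Forms and fields which are constant in a chart give the coordinate version of \cite{MMM1}.

\section{The Chow manifold and its metric}

\subsection{The kernel}
As in \cite[section 3]{MMM2}, $N$ is compact, or $\mathbb R^n$, or of bounded geometry, and $\mathfrak X_{\mathcal S}(N)$ is the Lie algebra of a group $\Diff_{\mathcal S}(N)$ of diffeomorphisms decaying to the identity. It contains all smooth vector fields with compact support. A right invariant metric on the group is given by a Hilbert space $\cH$ with bounded inclusions
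$$\mathfrak X_{\mathcal S}(N)\subset\cH\subset\Ga_{C^2_b}(TN),$$
the first of which has dense image. The kernel $K(x,y)\in T_xN\otimes T_yN$ is defined by requiring that $K(\cdot,y)q\in\cH$ represent the functional $u\mapsto q(u(y))$, for $q\in T_y^*N$. Thus
$$\<q'|K(x,y)|q\>=\<K(\cdot,x)q',K(\cdot,y)q\>_{\cH}.$$
In a chart, the second inclusion makes $y\mapsto K(\cdot,y)q$ of class $C^1$ in norm and of class $C^2$ weakly. Hence $K$ is a symmetric $C^2$ tensor on $N\x N$.

\subsection{The metric and the cometric}\label{metric}
Let $M$ be compact without boundary, of dimension $m<\dim N$, and let $F\in B=B(M,N)$. Following \cite{MMM2} we take $M$ orientable, and we orient $F$ and the submanifolds near it coherently. (Otherwise, twist all forms near $F$ by the orientation bundle of $F$.) The tangent space $T_FB$ consists of the smooth sections of $\Nor(F)=TN|_F/TF$. For a vector field $Z$ near $F$, let $\res Z$ be its image in $\Nor(F)$. These images define a vector field $B_Z$ near $F$ in $B$, whose flow moves submanifolds by $\Fl^Z_t$.

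Give $\cH_F=\res(\cH)$ the quotient Hilbert norm $\|\cdot\|_{L_F}$. The metric $g$ of $B$ is its restriction to the dense subspace $T_FB$. By a {\it covector} at $F$ we mean a continuous section $c$ of $\Nor^*(F)\otimes\La^mT^*F$, acting by $h\mapsto\int_F(c,h)$. The vector field
$$u_c=\int_{y\in F}|K(\cdot,y)|c(y)\>\in\cH$$
represents $c\circ\res$, so it is orthogonal to the kernel of $\res$. Therefore $c\s=\res u_c$ represents $c$ in $\cH_F$, and
\begin{equation}\label{cometric}
\<c,c'\>_{K_F}:=\<c\s,c'^{\,\sharp}\>_{L_F}=\<u_c,u_{c'}\>_{\cH}=\iint_{F\x F}\<c|K|c'\>.
\end{equation}
If $c=g(h,\cdot)$ with $h\in T_FB$, then $h=c\s$ by density. So this notation agrees with that of \ref{weak}.

An $(m+1)$-form $\ga$ near $F$ gives the covector $B_\ga(F):\res Z\mapsto\int_Fi_Z\ga$, hence a 1-form $B_\ga$ near $F$ in $B$. We abbreviate $u_{B_\ga(F)}$ to $u_\ga$; this field is called $\mu(\ga,F)\s$ in \cite{MMM2}. For a section $T$ of $\mathrm{pr}_1^*TN\otimes\mathrm{pr}_2^*TN$ let $\<\ga|T|\de\>$ be the $2m$-form on $N\x N$ obtained by contraction; for $T=Z\otimes Z'$ it is $\mathrm{pr}_1^*(i_Z\ga)\wedge\mathrm{pr}_2^*(i_{Z'}\de)$. Put
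$$Q_T(\ga,\de)(F)=\iint_{F\x F}\<\ga|T|\de\>,\qquad\text{so that}\quad\<B_\ga,B_\de\>=Q_K(\ga,\de).$$

\subsection{Moving the submanifold}
Let $S$ be a compact oriented submanifold without boundary and $\et$ a $C^1$ form of degree $\dim S$. The formulas of Cartan and Stokes give
\begin{equation}\label{transport}
\p_t|_0\int_{\Fl^Z_t(S)}\et=\int_S\cL_Z\et=\int_Si_Z\,d\et .
\end{equation}
We use this in two cases. For $S=F$, the function $f_\et(F)=\int_F\et$ satisfies
\begin{equation}\label{functions}
B_Zf_\et=f_{\cL_Z\et},\qquad df_\et=B_{d\et}.
\end{equation}
For $S=F\x F$, moved by $Z^{(2)}=(Z,0)+(0,Z)$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\boxed{B_ZQ_T(\ga,\de)=Q_{\cL_{Z^{(2)}}T}(\ga,\de)+Q_T(\cL_Z\ga,\de)+Q_T(\ga,\cL_Z\de)}
\end{equation}
for $T$ of class $C^1$. Both formulas remain valid for submanifolds and fields $Z$ of class $C^2$, with $B_Z$ read as the derivative along the flow.

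\subsection{Adapted forms and fields}\label{adapted}
Let $a,b$ be smooth covectors at $F$. Closed smooth $(m+1)$-forms $\al,\be$ and vector fields $X_\al,X_\be$, defined near $F$, are {\it adapted} to $a,b$ if
\begin{enumerate}
\item[(i)] $B_\al(F)=a$, $B_\be(F)=b$, $\res X_\al=a\s$, $\res X_\be=b\s$;
\item[(ii)] $\cL_{X_\xi}\ze=0$ for $\xi,\ze\in\{\al,\be\}$, and $[X_\al,X_\be]=0$.
\end{enumerate}
To construct them, identify a tubular neighborhood $U$ of $F$ with the bundle $\pi:\Nor(F)\to F$. A section $h$ gives a vertical field $X_h$ which is constant on each fibre, and these fields commute. A smooth covector $c$ gives the $m$-form $\et_c$ whose value at $v$ is $\pi^*(c,v)$. The form $\cL_{X_h}\et_c=\pi^*(c,h)$ is closed, being pulled back from a form of top degree. With \eqref{functions} we get
$$\cL_{X_h}d\et_c=0,\qquad df_{\et_c}(F)=B_{d\et_c}(F)=c .$$
So $d\et_a$, $d\et_b$, $X_{a\s}$, $X_{b\s}$ are adapted. The fields are always $C^2$, and they are smooth if $a\s,b\s$ are. We also see that {\it the differentials $df_\et(F)$ separate the continuous sections of $\Nor(F)$}.

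\section{The curvature of $B(M,N)$}

\subsection{Force and stress on $N$}
Fix any adapted forms and fields. For $\xi,\ze\in\{\al,\be\}$ define a covector and a normal field at $F$ by
$$\boxed{\begin{aligned}
\cF_N(\xi,\ze)&=\tfrac12B_\ga(F),\qquad\text{where }\ga=\cL_{u_\ze}\xi+\cL_{u_\xi}\ze,\\
\cD_N(\xi,\ze)&=\res\int_{y\in F}\big|(\cL_{X_\xi^{(2)}}K)(\cdot,y)\big|\ze(y)\big\> .
\end{aligned}}$$

\begin{lemma}\label{terms}
For every $\cH$ as in section 3 and $\xi,\ze,\xi',\ze'\in\{\al,\be\}$ we have, at $F$:
\begin{enumerate}
\item[(a)] $B_{X_\xi}B_{X_\ze}\<B_{\xi'},B_{\ze'}\>=\iint_{F\x F}\big\<\xi'\big|\cL_{X_\xi^{(2)}}\cL_{X_\ze^{(2)}}K\big|\ze'\big\>$;
\item[(b)] $[B_{X_\xi},B_\ze\s]f_\et=df_\et\big(\cD_N(\xi,\ze)\big)$ for every smooth $m$-form $\et$;
\item[(c)] $\tfrac12\,d\<B_\xi,B_\ze\>=\cF_N(\xi,\ze)$.
\end{enumerate}
Part {\rm(c)} uses only that $\xi$ and $\ze$ are closed.
\end{lemma}

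\begin{demo}{Proof}
(a) Apply \eqref{leibniz} twice. The Lie derivatives of the forms vanish by (ii).

(b) Write $X=X_\xi$. By \eqref{functions}, $B_\ze\s f_\et=Q_K(d\et,\ze)$ and $B_Xf_\et=f_{\cL_X\et}$. So \eqref{leibniz} and $\cL_X\ze=0$ give
$$[B_X,B_\ze\s]f_\et=B_XQ_K(d\et,\ze)-Q_K(\cL_Xd\et,\ze)=Q_{\cL_{X^{(2)}}K}(d\et,\ze).$$
At $F$ the last expression is $df_\et(\cD_N(\xi,\ze))$, by Fubini's theorem.

(c) Move the two factors of $F\x F$ one at a time, and integrate first over the factor which stays fixed. By \eqref{transport} and the symmetry of $K$,
$$B_ZQ_K(\xi,\ze)(F)=\int_Fi_Z\,d\big(i_{u_\ze}\xi+i_{u_\xi}\ze\big)=\int_Fi_Z\big(\cL_{u_\ze}\xi+\cL_{u_\xi}\ze\big),$$
because $\xi$ and $\ze$ are closed. \qed
\end{demo}

\begin{theorem}\label{chow}
Let $\al,\be,X_\al,X_\be$ be smooth and adapted at $F$. Suppose that we are in the setting of Mario's formula: near $F$, the metric of $B(M,N)$ is smooth and has a Levi-Civita derivative, and $B_\al,B_\be\in\Om^1_g$. Then
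$$\boxed{\begin{aligned}
&\big\<R(B_\al\s,B_\be\s)B_\be\s,B_\al\s\big\>(F)=R_{11}+R_{12}+R_2+R_3,\\
&\quad R_{11}=\tfrac12\iint_{F\x F}\Big(\big\<\be\big|\cL_{X_\al^{(2)}}\cL_{X_\al^{(2)}}K\big|\be\big\>
+\big\<\al\big|\cL_{X_\be^{(2)}}\cL_{X_\be^{(2)}}K\big|\al\big\>\\
&\hspace{3.2cm}-2\big\<\al\big|\cL_{X_\al^{(2)}}\cL_{X_\be^{(2)}}K\big|\be\big\>\Big),\\
&\quad R_{12}=\int_F\Big(\big(\cF_N(\al,\al),\cD_N(\be,\be)\big)+\big(\cF_N(\be,\be),\cD_N(\al,\al)\big)\\
&\hspace{3.2cm}-\big(\cF_N(\al,\be),\cD_N(\al,\be)+\cD_N(\be,\al)\big)\Big),\\
&\quad R_2=\|\cF_N(\al,\be)\|^2_{K_F}-\<\cF_N(\al,\al),\cF_N(\be,\be)\>_{K_F},\\
&\quad R_3=-\tfrac34\|\cD_N(\al,\be)-\cD_N(\be,\al)\|^2_{L_F}.
\end{aligned}}$$
\end{theorem}

\begin{demo}{Proof}
A tubular neighborhood of $F$ has no cohomology in degree $m+1$. So $\al$ and $\be$ are exact on it, and $B_\al,B_\be$ are exact near $F$ by \eqref{functions}. Also by \eqref{functions}, $[B_{X_\al},B_{X_\be}]f_\et=B_{[X_\al,X_\be]}f_\et=0$ for all $\et$, so this bracket vanishes at $F$. By (i), formula \eqref{fs} now applies to the forms $B_\al,B_\be$ and the fields $B_{X_\al},B_{X_\be}$. Lemma \ref{terms} evaluates $R_{11}$ and shows that $\cD=\cD_N$ and $\cF=\cF_N$. The inner products are those of \ref{metric}. \qed
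\end{demo}

\subsection{The sign of the stress}
The boxed definition of the stress in \cite[section 5]{MMM2} has a minus sign which the computation leading to it does not have. It affects only $R_{12}$, and the following test shows it to be a misprint. Let $M$ be a point and $N=\mathbb R^2$, and let $K(x,x)=e^{2x^1}\mathrm{Id}$ near $0$. Then $B=N$ is flat near $0$. For $\al=dx^1$, $\be=dx^2$, $X_\al=\p_1$, $X_\be=\p_2$, the four terms at $0$ are $2,2,-1,-3$ with our sign, and their sum is $0$.

\section{Appendix on Sobolev metrics}

This section is not used in the proofs above. It shows that the hypothesis of Theorem \ref{chow} is automatic for Sobolev metrics, among them the standard case $L=(1-A\Delta)^l$ of \cite[3.2]{MMM2}, with or without the divergence term of \cite[3.3]{MMM2}. We obtain regularity from equivariance, an idea of Ebin and Marsden \cite{EM}; see also \cite{Bruveris1}. The corresponding metrics on spaces of embeddings are studied by Bruveris \cite{Bruveris2}.

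\begin{proposition}
Let $l>\frac12\dim N+2$ be an integer. Let $\cH$ be the Sobolev space of $H^l$ vector fields, with an equivalent inner product $\int_N\La(j^lu,j^lv)$, where $\La$ is a smooth density valued symmetric bilinear form on $l$-jets. Then the metric of $B(M,N)$ is smooth and has a Levi-Civita derivative, and $B_\ga\in\Om^1_g$ for every smooth $(m+1)$-form $\ga$.
\end{proposition}

\begin{demo}{Proof}
Let $V=T_FB$, and let $V^*$ be the space of smooth covectors at $F$. We use the chart which sends $\si\in V$ to its graph in $U$. Choose $\chi\in C^\infty_c(U)$ equal to $1$ near $F$. For small $\si$, the map $\ph_\si(v)=v+\chi(v)\si(\pi v)$ extends by the identity to a diffeomorphism of $N$. Near $F$ it is the translation by $\si$. So it carries $F$ to the graph of $\si$, and it identifies tangent spaces in the same way as the chart.

{\it Smoothness of the metric.} For a compactly supported diffeomorphism $\ph$ define an isomorphism $A_\ph:\cH\to\cH'$ by
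$$A_\ph(u)(v)=\<\ph_*u,\ph_*v\>_{\cH}=\int_N(\ph^*\La)(j^lu,j^lv).$$
By the last expression, $A_\ph$ is smooth in operator norm along smooth families $\ph$ supported in a fixed compact set. The metric at $\ph(F)$, pulled back to $F$, is
$$G_\ph=(\res\circ A_\ph^{-1}\circ\res')^{-1}:\cH_F\to\cH_F',$$
where $\res'$ is the transpose of $\res$. Inversion is smooth, so $G_\ph$ is smooth along such families. In particular $g$ is smooth.

{\it Regularity along $F$.} For $c\in V^*$ put $w(\si,c)=A_{\ph_\si}^{-1}\res'c$; this is the field $u_c$ of the graph of $\si$, pulled back by $\ph_\si$. We claim that
\begin{equation}\label{two}
(\si,c)\mapsto j^1w(\si,c)|_F\qquad\text{and}\qquad(\si,h)\mapsto G_{\ph_\si}h\quad(h\in V)
\end{equation}
are smooth maps into spaces of smooth sections over $F$. Both are smooth into sections of class $H^{-l}$. For the first this follows from $\cH\subset C^2$. For the second it holds because $h\mapsto\res(\chi X_h)$ embeds the $H^l$ sections of $\Nor(F)$ boundedly and densely in $\cH_F$.

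Let $\psi=\Fl^{Z_1}_{t_1}\circ\dots\circ\Fl^{Z_k}_{t_k}$, where the $Z_i$ have compact support and are tangent to $F$. Then $\psi(F)=F$ and $A_{\ph\psi}(u)(v)=A_\ph(\psi_*u)(\psi_*v)$, whence
$$\psi^*w(\si,c)=A_{\ph_\si\psi}^{-1}\res'(\psi^*c),\qquad\psi^*(G_{\ph_\si}h)=G_{\ph_\si\psi}(\psi^*h).$$
The right hand sides are smooth in all variables, with values in $\cH$ and $\cH_F'$. Differentiating once in each $t_i$ at $0$, we find that all iterated Lie derivatives of the sections \eqref{two} along the $Z_i$ are again smooth maps into $H^{-l}$. Every vector field on $F$ extends to such a $Z_i$, and on sections over $F$ the operator $\cL_{Z_i}$ is the derivative along $Z_i|_F$ up to a term of order zero. By induction on $k$ the maps \eqref{two} are smooth into $H^{k-l}$ for all $k$, which proves the claim.

{\it Conclusion.} In the chart, $\sharp$ and $\flat$ are therefore inverse maps between $V^*$ and $V$, jointly smooth in $\si$ and their argument. The form $B_\ga$ is the smooth map $\si\mapsto B_{\ph_\si^*\ga}(F)\in V^*$, so $B_\ga\s$ is smooth. The Christoffel symbol must satisfy
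$$2g(\Ga(h,k),v)=(\p_hg)(k,v)+(\p_kg)(h,v)-(\p_vg)(h,k).$$
It exists and is smooth provided each summand, as a function of $v$, is an element of $V^*$ depending smoothly on $(\si,h,k)$. For the first two this is the smoothness of $\flat$. The third equals $(\p_vg^{-1})(a,b)$, where $a=h\fl$ and $b=k\fl$ are held fixed. The forms $\al=d\et_a$ and $\be=d\et_b$ are invariant under translations, so $B_\al,B_\be$ are the constant covectors $a,b$ of the chart. By Lemma \ref{terms}(c), applied at the graph of $\si$, the third summand is the covector $B_\ga(F)$ with $\ga=\cL_{w(\si,b)}\al+\cL_{w(\si,a)}\be$. It involves $w$ only through its 1-jet along $F$, so it is smooth by the claim. \qed
\end{demo}

\end{document}
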